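\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
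\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\mult}{\mathrm{mult}}

\begin{document}

\title{Higher singularities of $2\theta$-divisors in the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, with canonical bundle $K$ and Jacobian $JC$. The second order theta functions form a space $H^0(JC,2\Theta_0)$ of dimension $2^g$. Those which vanish to order $4$ at the origin form the subspace $\Gamma_{00}$ of \cite{GG}. By a result of Fay, they are also the ones which vanish on the surface $C-C$. Inside $\Gamma_{00}$ lie the space $\Gamma_{00}^{(2)}$ of functions singular along $C-C$ and the space $\Gamma_{11}$ of functions vanishing on the fourfold $C_2-C_2$. Building on work of van Geemen and Izadi \cite{GI}, Pauly and Previato \cite{PP} proved that
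\begin{equation}\label{pp1}
\Gamma_{00}/\Gamma_{00}^{(2)}\cong\Lambda^3H^0(K),\qquad
\Gamma_{00}^{(2)}=\langle\mathrm{Sing}\,\Theta\rangle
\end{equation}
if $C$ has gonality at least $3$, and that
\begin{equation}\label{pp2}
\Gamma_{00}^{(2)}/\Gamma_{11}\cong\sym^2I(2)
\end{equation}
if $C$ has gonality at least $4$. Here $I(2)$ is the space of quadrics through the canonical curve. They asked (\cite{PP}, section 8) how these results continue along the higher difference varieties $C_a-C_a$. We know of no published determination of the later quotients.

\bigskip

This paper gives a continuation to all orders. We filter the theta functions by
$$F_k=\{\vartheta\in H^0(2\Theta_0)\mid \mult_z\vartheta\geq k-2a\ \text{ for all } a\geq0,\ z\in C_a-C_a\},$$
so that $F_3=\Gamma_{00}$ and $F_4=\Gamma_{00}^{(2)}$. Put $V=H^0(K)$ and $\mathfrak s=\sym^2\cc^2$. A point $p\in C$ defines, up to a scalar, a vector $p\in V^*$. Let
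$$R_k=\{P\in\sym^k(\mathfrak s^*\otimes V)^{SL_2}\mid \partial_{u^2\otimes p}^2P=0\ \text{ for all } u\in\cc^2,\ p\in C\}.$$
This space of polynomials on $\mathfrak s\otimes V^*$ depends only on $V$ and $I(2)$. We have (section 6.2)
$$R_2=\sym^2V,\qquad R_3=\Lambda^3V,\qquad R_4\cong\sym^2I(2).$$

A rank $2$ bundle $E$ with determinant $K$ and $h^0(E)=k$ has a theta function $\theta_E\in F_k$, which vanishes where $h^0(E\otimes z)>0$. It also has a Pfaffian $\Pf_E\in R_k$ (section 2.1). Let $\cM$ be the stack of all rank $2$ bundles with determinant $K$, and let $\cW_j\subset\cM$ be the locus $h^0\geq j$. We use the following condition on $C$.

\medskip\noindent
$(P_k)$\quad {\em For $j\leq k+1$, the Petri map $\sym^2H^0(E)\to H^0(\sym^2E)$ is injective at the general point of every component of $\cW_j$.}

\begin{thm}\label{main}
If $C$ satisfies $(P_k)$, then
\begin{enumerate}
\item[(1)] for $j\leq k$ there is a canonical isomorphism
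$$F_j/F_{j+1}\xrightarrow{\ \sim\ }R_j,\qquad \theta_E\longmapsto\Pf_E;$$
\item[(2)] for $j\leq k+1$ the space $F_j$ is spanned by the $\theta_E$ with $E$ semistable and $h^0(E)=j$.
\end{enumerate}
\end{thm}

The proof (section 4) is cohomological. We compute the sections of the determinant bundle on $\cM$ which vanish on $\cW_j$. Koszul complexes reduce this to Teleman's Borel--Weil--Bott theorem at level zero (section 3). There a Cohen--Macaulay argument shows that the only relations are of Pl\"ucker type (section 2).

The next theorem (section 5) shows that $(P_k)$ holds widely. It also shows that the gonality bounds $3$ and $4$ in \eqref{pp1} and \eqref{pp2} are the first cases of a sharp pattern.

\begin{thm}\label{when}
For every $k$ there are constants $\gamma(k)$ and $g(k)$ with the following properties.
\begin{enumerate}
\item[(1)] A general curve of genus $g\geq\binom k2+3$ satisfies $(P_k)$.
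\item[(2)] Every curve of gonality at least $\gamma(k)$ satisfies $(P_k)$.
\item[(3)] Suppose that $g\geq g(k)$ and that $C$ has no map of degree $\geq2$ onto a curve of positive genus. Then the following are equivalent: {\rm(a)} $C$ has gonality at least $k$; {\rm(b)} $C$ satisfies $(P_k)$; {\rm(c)} $\dim F_j/F_{j+1}=\dim R_j$ for all $j\leq k$.
\end{enumerate}
\end{thm}

Finally we compute the dimensions (section 6). Put $e_1=t_1+t_2$ and $e_2=t_1t_2$. Let $y\in\mathbb Q[[t_1,t_2]]$ be the root without constant term of
$$N(y)=y+e_1(y^2-1)+e_2(y^3-2y).$$

\begin{thm}\label{dims}
If $C$ satisfies $(P_k)$, then $\dim F_k/F_{k+1}$ is the coefficient of $(t_1t_2)^k$ in
$$\frac{1-t_2/t_1}{(1-t_1^2)(1-t_1t_2)(1-t_2^2)}
\left(\frac{N'(y)}{1+e_1y+e_2(y^2-1)}\right)^{g-1}.$$
\end{thm}

The constants $\gamma(k)$ and $g(k)$ are not made explicit, and for $k=3,4$ the results of \cite{PP} cover curves which Theorem \ref{when} does not. Also, Theorem \ref{main}(2) uses all bundles with $j$ sections, whereas split bundles suffice in \eqref{pp1}. We return to this in section 7.

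The use of rank $2$ Brill--Noether loci to study $\Gamma_{00}$ comes from \cite{OPP}, \cite{GI} and \cite{PP}. Their Lagrangian description is due to Mukai \cite{Mu} and Bertram--Feinberg \cite{BF}. The Pfaffian $\Pf_E$ extends the polynomial $Q_E$ of \cite{BV} and \cite{PP}. The definition of $R_k$ was suggested by the relation $e(z)^2=0$ in level one representations of $\widehat{\mathfrak{sl}}_2$, see \cite{FS} and \cite{Fe}.

\bigskip

{\em Notation.}
\begin{itemize}
\item $C_a$ is the $a$-th symmetric product of $C$, and $C^a$ is the ordinary product.
\item $u_1,u_2$ is a basis of $\cc^2$, and $e=u_1^2$, $h=u_1u_2$, $f=u_2^2$ is the corresponding basis of $\mathfrak s$.
\item $\Sch_\mu$ is the Schur functor of a dominant weight $\mu$, and $|\mu|=\sum\mu_i$. The transpose of a partition $\nu$ is $\nu'$.
\item $\hh^i$ is hypercohomology. Tensor products and Schur functors of complexes are derived.
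\end{itemize}

\section{Rank 2 vector bundles}

\subsection{Preliminaries}

Let $\cE$ be the universal bundle on $\cM\times C$ and $\pi$ the projection to $\cM$. Put
$$\cH=R\pi_*\cE[1],\qquad\cL=\det\cH.$$
Since $H^1(E)=H^0(E)^*$, the fibre $\cL_E$ is $(\det H^0(E)^*)^2$. For $n\geq1$, the bundles with a line subbundle of degree $g-1+n$ form a stratum of codimension $g-1+2n$, which is smooth over $\mathrm{Pic}^{g-1+n}(C)$.

The determinant of the cohomology of $E\otimes z$ gives a section $\theta$ of $\cL\boxtimes\cO(2\Theta_0)$ on $\cM\times JC$. Thus $\theta_E\in\cL_E\otimes H^0(2\Theta_0)$, and $\theta_E=0$ if $E$ is unstable. By \cite{Be}, $\theta$ induces an isomorphism
\begin{equation}\label{beau}
H^0(JC,2\Theta_0)^*\cong H^0(\cM,\cL).
\end{equation}

Let $U=H^0(E)$ have dimension $k$. A vector $v\in V^*$ defines the skew form $\omega_v(s,t)=\langle v,s\wedge t\rangle$ on $U$. The rule $x\otimes v\mapsto\omega_v\otimes x$ extends to a linear map $X\mapsto\omega_X$ from $\mathfrak s\otimes V^*$ to $\Lambda^2(U^*\otimes\cc^2)$. We define
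$$\Pf_E(X)=\omega_X^k/k!\ \in\ \Lambda^{2k}(U^*\otimes\cc^2)=\cL_E.$$
Since $\omega_p$ has rank at most $2$, we have $\Pf_E\in\cL_E\otimes R_k$. We always use the same trivialization of $\cL_E$ for $\theta_E$ and $\Pf_E$.

Let $\rho:\cM\times C^n\to C^n$ be the projection. We need the following facts. The first is the level zero case of the main theorem of \cite{T}. The others are in section 1 of \cite{TW}, where (3) is deduced from theorems of Kumar and Mathieu.

\begin{thm}\label{tel}
\begin{enumerate}
\item[(1)] For distinct points $p_i$, the cohomology $H^*(\cM,\bigotimes\sym^{n_i}\cE_{p_i})$ is zero if some $n_i$ is odd. Otherwise it is one-dimensional and lies in degree $\sum n_i/2$.
\item[(2)] The sheaf $\bigoplus_iR^i\rho_*\cE^{\boxtimes n}$ is coherent.
\item[(3)] $R\rho_*(\cL^{-l}\otimes\cE^{\boxtimes n})=0$ for $l>0$.
\end{enumerate}
\end{thm}

\subsection{Tensor powers of $\cH$}

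\begin{prop}\label{zero}
For any curve, $\hh^i(\cM,\cH^{\otimes n})=0$ for $i>0$, and
$$\hh^0(\cM,\Sch_{(2^k)}\cH)\cong R_k^*.$$
At a bundle $E$ with $h^0(E)=k$, the evaluation map $R_k^*\to\cL_E$ is $\Pf_E$.
\end{prop}

\begin{proof}
{\em Step 1.} The complex $\cS=R\rho_*\cE^{\boxtimes n}$ is perfect. Its derived fibre at $(p_1,\dots,p_n)$ is $R\Gamma(\cM,\bigotimes\cE_{p_i})$. By Theorem \ref{tel}(1), this is zero unless every point occurs an even number of times. So we may assume $n=2k$. Then $\cS$ is supported on the union of the diagonals $\Delta_\varpi\cong C^k$, where $\varpi$ runs over the partitions of $\{1,\dots,2k\}$ into pairs.

The derived fibres have cohomology in degrees $0,\dots,k$. Their degree $0$ part is the space of invariants under one copy of $SL_2$ for each distinct point. It is therefore spanned by the tensors $\epsilon_\varpi=\bigotimes_{\{i,j\}\in\varpi}\epsilon_{ij}$, for the $\Delta_\varpi$ through the given point. Here $\epsilon_{ij}$ generates $\Lambda^2\cE_{p_i}$.

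The complex $\cT=\cS^\vee\otimes\omega_{C^n}$ has Tor-amplitude in $[-k,0]$ and support of codimension $k$. By the acyclicity lemma it is a Cohen--Macaulay sheaf. Serre duality gives
\begin{equation}\label{serre}
\hh^i(\cM,\cH^{\otimes n})^*=\hh^{i+n}(C^n,\cS)^*=H^{-i}(C^n,\cT).
\end{equation}
This proves the vanishing.

\medskip\noindent
{\em Step 2.} The identity section of $(\cE\boxtimes\cE)(\Delta)|_\Delta=\mathcal End\,\cE$ defines a morphism $\kappa:\cO_\Delta[-1]\to\cE\boxtimes\cE$ on $\cM\times C^2$. It is Serre dual to the wedge product $\cE\boxtimes\cE\to K_\Delta$. Taking products of copies of $\kappa$ and dualizing, we obtain
$$\tau:\cT\longrightarrow\bigoplus_\varpi\omega_{\Delta_\varpi}.$$
On fibres, $\tau$ is the transpose of the map sending the $\varpi$-th basis vector to $\epsilon_\varpi$. In particular each component of $\tau$ is surjective.

We claim that $\tau$ is an isomorphism at a general point of $\Delta_\varpi$. There $\cT$ is cyclic. If the claim fails, its scheme-theoretic support has a tangent vector $(a_1,\dots,a_n)$ which is not tangent to $\Delta_\varpi$, say with $\{1,2\}\in\varpi$ and $a_1\neq a_2$. Then $\epsilon_\varpi$ lifts to a section of $\cE^{\boxtimes n}$ over $\cM\times\mathrm{Spec}\,\cc[\delta]/(\delta^2)$ along this vector. The lift is invariant under all automorphisms of all bundles.

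Take $E=\xi\oplus K\xi^{-1}$ with $\deg\xi\gg0$. Choose $\phi:K\xi^{-1}\to\xi$ with a simple zero at $p_1=p_2$ and double zeros at the other $p_i$. The automorphism $1+\phi$ changes the lift by $\delta(a_1\phi'_1+a_2\phi'_2)\epsilon_\varpi$, where $\phi'_i$ is the derivative of $\phi$ acting on the $i$-th factor. This is nonzero, because $\phi'_1\epsilon_{12}=-\phi'_2\epsilon_{12}\neq0$. The claim follows. Since $\cT$ has no embedded points, $\tau$ is injective.

\medskip\noindent
{\em Step 3.} The $\Delta_\varpi$ meet in codimension one along the diagonals $\Sigma$ on which two pairs collide, say $p_1=p_2=p_3=p_4$. A general point of $\Sigma$ lies on three of the $\Delta_\varpi$. The three tensors $\epsilon_\varpi$ satisfy exactly one relation, and its coefficients are $\pm1$. Let $\cT'\subset\bigoplus\omega_{\Delta_\varpi}$ be the subsheaf defined by these three-term relations along all the $\Sigma$. Then $\cT\subset\cT'$, and the two sheaves have the same values at a general point of $\Sigma$.

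In a local coordinate, $z_1+z_2-z_3-z_4$ vanishes on two of the three branches and cuts out $\Sigma$ with multiplicity one on the third. Since $\cT$ maps onto each $\omega_{\Delta_\varpi}$, it follows that $\cT$ contains $\bigoplus\omega_{\Delta_\varpi}(-\Sigma)$ near that point. So $\cT=\cT'$ in codimension one. As $\cT$ is Cohen--Macaulay and $\cT'$ is pure, $\cT=\cT'$.

\medskip\noindent
{\em Step 4.} For $v\in V^*=H^1(\cO_C)$, the morphism $\kappa$ gives a class $\omega_v\in\hh^0(\cH^{\otimes2})$. Up to a fixed sign, its value at $E$ is the form $\omega_v$ of section 2.1. By \eqref{serre} and Step 3, the space $\hh^0(\cH^{\otimes2k})$ is generated by the products $\omega_{v_1}^{i_1j_1}\cdots\omega_{v_k}^{i_kj_k}$, where the upper indices give the tensor positions. The only relations are multilinearity and the multiples of
$$\omega_v^{ij}=-\omega_v^{ji},\qquad
\omega_p^{ab}\omega_p^{cd}-\omega_p^{ac}\omega_p^{bd}+\omega_p^{ad}\omega_p^{bc}=0\quad(p\in C).$$
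The signs are determined by evaluating at $E=\cO\oplus K$.

Tensor with $(\cc^2)^{\otimes2k}$ and take the alternating part for the symmetric group. The generators give $\sym^k(\mathfrak s\otimes V^*)$. The three-term relation is alternating in $a,b,c,d$, so it gives $\sym^4\cc^2\otimes p^2$, which is spanned by the $(u^2\otimes p)^2$. Hence $\hh^0(\Lambda^{2k}(\cH\otimes\cc^2))$ is the degree $k$ part of
$$\sym(\mathfrak s\otimes V^*)\big/\big((u^2\otimes p)^2\big)_{u,p},$$
and $X^k$ has the value $\omega_X^k$ at $E$. By Cauchy's formula, the $SL_2$-invariant part of $\Lambda^{2k}(\cH\otimes\cc^2)$ is $\Sch_{(2^k)}\cH$.
\end{proof}

\section{The Brill--Noether loci $\cW_j$}

\subsection{The Lagrangian model}

Fix a reduced divisor $D$ of large degree $m$. Let $\cM_m\subset\cM$ be the open substack where $H^1(E(D))=0$. A bundle outside $\cM_m$ has a line subbundle of degree at least $m$, so the complement has codimension at least $2m-g+1$.

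The residue of the wedge product makes $\pi_*(\cE(D)/\cE(-D))$ a symplectic bundle of rank $4m$. The subbundle $\cB=\pi_*(\cE|_D)$ is Lagrangian and has trivial determinant. Let $\cY\to\cM$ be the bundle of Lagrangian Grassmannians, with tautological subbundle $\cA$. The Lagrangian $H^0(E(D))$ defines a section $\sigma:\cM_m\to\cY$, and it meets $\cB$ in $H^0(E)$. The complex $[\cA\to\cB^*]$ in degrees $-1,0$ and the line bundle $\det\cA^*$ pull back under $\sigma$ to $\cH$ and $\cL$. We denote them by the same letters.

Let $\cI_j\subset\cO_\cY$ be the ideal of the locus $\dim\cA\cap\cB\geq j$, so that $0=\cI_0\subset\cI_1\subset\cdots$. Locally $\cA$ is the graph of a generic symmetric form on $\cB$. Thus $\cI_j$ is a Cohen--Macaulay ideal of minors, of codimension $\binom{j+1}2$ (\cite{We}, section 6.3). It defines the scheme structure of $\cW_j$, whose components therefore have codimension at most $\binom{j+1}2$. At a bundle with $h^0=j$, the conormal space of $\cW_j$ is the image of the Petri map (\cite{Mu}, \cite{BF}).

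\begin{lem}\label{exact}
The general point of a component of $\cW_j$ has $h^0=j$. If $(P_k)$ holds and $j\leq k+1$, then $\cW_j$ is reduced and $L\sigma^*\cI_j$ is its ideal sheaf.
\end{lem}

\begin{proof}
Let $h^0(E)=n>0$. Choose $E'\subset E$ of colength one at a point $x$, with $h^0(E')=n-1$. By Riemann--Roch and duality, $H^0(E'(x))=H^0(E)$. The sheaves strictly between $E'$ and $E'(x)$ form a $\pp^1$ in $\cM$, and all of them except $E$ have $n-1$ sections. This proves the first assertion. Under $(P_k)$, the locus $\cW_j$ is thus generically smooth of the expected codimension. Hence it is Cohen--Macaulay and reduced, and $\sigma$ is Tor-independent of $\cO/\cI_j$.
\end{proof}

Fix $k$. Let $q:Gr(k,\cB)\to\cY$ be the Grassmann bundle, with tautological subbundle $\cU$, and let $G$ be the smooth locus $\{\cU\subset\cA\}$ in it. For a dominant weight $\mu\in\mathbb Z^k$ put
$$\cG_\mu=Rq_*(\Sch_\mu\cU^*|_G).$$

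\begin{lem}\label{quot}
$\cG_{(2^k)}=(\cI_{k+1}/\cI_k)\otimes\cL$.
\end{lem}

\begin{proof}
On $G$, the determinant of the pairing between $\cB/\cU$ and $\cA/\cU$ is an injection $(\det\cU^*)^2\to\cL$. We compute its direct image on the space of symmetric forms on $\cB$. The coordinate ring is $\bigoplus_\nu\Sch_{2\nu}\cB$, and $\cI_k$ is the sum over the partitions with more than $2m-k$ parts (\cite{We}, section 6.3). Here $G$ is the bundle of symmetric forms on $\cB/\cU$. By Borel--Weil, $Rq_*\cO_G=\cO/\cI_k$ is the sum over the $\nu$ with at most $2m-k$ parts. The multiples of the discriminant give the sum over the $\nu$ with exactly $2m-k$ parts, again with no higher cohomology.
\end{proof}

\subsection{Negligible complexes}

For a complex $\cF$ on $\cY$, given for all large $m$, put $\mathbf h^i(\cF)=\hh^i(\cM_m,L\sigma^*\cF)$. Call $\cF$ {\em negligible} if, for each $i_0$, we have $\mathbf h^i(\cF)=0$ for all $i\leq i_0$ once $m$ is large. In this section, {\em bounded} means bounded independently of $m$. A complex is {\em built from} others if it is obtained from them by boundedly many shifts, cones and direct summands. A complex built from negligible ones is negligible.

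Let $\cV$ be any sum of summands of tensor powers of $\cB\cong\cB^*$. For $l>0$ and bounded $a,b$, the bundle
\begin{equation}\label{basic}
\cL^{-l}\otimes\cA^{\otimes a}\otimes(\cA^*)^{\otimes b}\otimes\cV
\end{equation}
is negligible. Indeed, $\sigma^*\cA$ and $\sigma^*\cA^*$ extend to $\cM$ as $R\pi_*\cE(D)$ and $R\pi_*\cE(-D)[1]$. The resulting extension of \eqref{basic} has no cohomology, by Theorem \ref{tel}(3). Restriction to $\cM_m$ does not change its cohomology in degrees below $2m-g-b$. For the same reason, if $\mu$ is a partition, then $\mathbf h^i(\Sch_\mu\cH)=\hh^i(\cM,\Sch_\mu\cH)$ for $m$ large.

\begin{lem}\label{neg}
If $|\mu|<0$, then $\cG_\mu$ is negligible.
\end{lem}

\begin{proof}
Let $G_i\to\cY$ be the space of flags $\cU_1\subset\dots\subset\cU_i$ in $\cB$ which lie in $\cA$, and put $\lambda_i=(\cU_i/\cU_{i-1})^*$. Then $\cG_\mu$ is the direct image of $\lambda_1^{\mu_1}\cdots\lambda_k^{\mu_k}$ from $G_k$.

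On $G_{i-1}$ put $\cA'=\cA/\cU_{i-1}$ and $\cB'=\cB/\cU_{i-1}$. In the bundle of lines in $\cB'$, the space $G_i$ is the zero scheme of a regular section of $\lambda_i\otimes\cA'^*$. By the Koszul resolution, the direct image of $\lambda_i^a$ on $G_{i-1}$ is built from the bundles
$$\Lambda^b\cA'\otimes\sym^{a-b}\cB'^*\qquad(0\leq b\leq a),$$
$$\det\cA'\otimes\det\cB'\otimes\Lambda^c\cA'^*\otimes\sym^{-a-c}\cB'\qquad(0\leq c\leq-a).$$
These in turn are built from bundles of the form \eqref{basic} twisted by $\lambda_1^{a_1}\cdots\lambda_{i-1}^{a_{i-1}}$. For the second kind, $l=1$. For the first kind, $l=0$ and $\sum a_j\leq a$.

Now push down one step at a time. The exponent $l$ never decreases, and as long as $l=0$ the total exponent of the $\lambda_j$ is at most $|\mu|<0$. On $\cY$ that total exponent is zero, so all the remaining terms have $l>0$.
\end{proof}

Let $\cK=\Lambda^\bullet(\cU\otimes\cA)$ be the Koszul complex on $Gr(k,\cB)$ of the pairing $\cU\otimes\cA\to\cO$, whose zero scheme is $G$.

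\begin{lem}\label{bott}
There is a natural map $\Sch_\mu\cH\to Rq_*(\cK\otimes\Sch_\mu\cU^*)$ with negligible cone. Here $\Sch_\mu\cH$ means $0$ if $\mu_k<0$.
\end{lem}

\begin{proof}
The regular functions on the space of $k$-frames in $\cB$ form the algebra $\sym(\cB^*\otimes\cc^k)$. The Koszul complex over this algebra is $\sym(\cH\otimes\cc^k)$. Taking isotypic components for $GL_k$, we find that the termwise direct image $q_*(\cK\otimes\Sch_\mu\cU^*)$ is $\Sch_\mu\cH$. This gives the map. Its cone is filtered by the terms
$$R^iq_*(\Sch_\mu\cU^*\otimes\Sch_\nu\cU)\otimes\Sch_{\nu'}\cA\,[\,|\nu|-i\,],\qquad i>0,$$
where $\nu$ has at most $k$ parts, each at most $2m$.

A summand $\Sch_\eta\cU^*$ of $\Sch_\mu\cU^*\otimes\Sch_\nu\cU$ has $\mu_k\leq\eta_j+\nu_{k+1-j}\leq\mu_1$ for all $j$. By Bott's theorem it has cohomology only if each $j$ satisfies either $\eta_j\geq j-k$ or $\eta_j\leq j-2m-1$. The cohomology then lies in degree $i=l(2m-k)$, where $l$ is the number of indices of the second kind.

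So, in a nonzero term with $i>0$, exactly $l>0$ parts of $\nu$ are at bounded distance from $2m$, and the others are bounded. There are boundedly many such terms, and their shifts $|\nu|-i$ are bounded. Finally, $\Sch_{\nu'}\cA$ is a summand of $\bigotimes_j\Lambda^{\nu_j}\cA$, and $\Lambda^{\nu_j}\cA=\cL^{-1}\otimes\Lambda^{2m-\nu_j}\cA^*$. Hence each term is a shift of a summand of a bundle \eqref{basic}.
\end{proof}

\begin{prop}\label{coh}
Fix $\mu$ and $i\geq0$. For $m$ large, $\mathbf h^i(\cG_\mu)=\hh^i(\cM,\Sch_\mu\cH)$. In particular this space is zero if $i>0$.
\end{prop}

\begin{proof}
The conormal bundle of $G$ is the image of $\cU\otimes\cA$ in $\sym^2\cA$, so the excess bundle is $\Lambda^2\cU$. The homology sheaves of the Koszul complex are therefore
\begin{equation}\label{excess}
H_l(\cK)=\Lambda^l(\Lambda^2\cU)|_G.
\end{equation}
We use induction on $|\mu|$, starting from Lemma \ref{neg}. By \eqref{excess}, the fibre of $Rq_*(\cK\otimes\Sch_\mu\cU^*)\to\cG_\mu$ is filtered by complexes $\cG_\eta[l]$ with $l\geq1$ and $|\eta|=|\mu|-2l$. By induction, these have $\mathbf h^i=\mathbf h^{i+1}=0$ for $m$ large. We conclude by Lemma \ref{bott} and Proposition \ref{zero}.
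\end{proof}

\section{Proof of theorem 1.1}

We first relate $\Pf_E$ to the tangent cones of $\theta_E$. We use the same symbol for a polynomial and its polarization.

\begin{lem}\label{cone}
Let $j=2a+b$, let $p_1,\dots,p_a,q_1,\dots,q_a$ be distinct points of $C$, and put $z=\cO(\sum p_i-\sum q_i)$. There is a constant $c\neq0$ such that, for every $E$ with $h^0(E)=j$ and every $v\in V^*$, we have $\mult_z\theta_E\geq b$ and
$$\partial_v^b\theta_E(z)=c\,\Pf_E(e\otimes p_1,\dots,e\otimes p_a,\,f\otimes q_1,\dots,f\otimes q_a,\,h\otimes v,\dots,h\otimes v).$$
\end{lem}

\begin{proof}
The determinant $\theta_E$ vanishes at $z$ to order at least $h^0(E\otimes z)$. Its term of that degree is the determinant of the cup product $v:H^0(E\otimes z)\to H^0(E\otimes z^{-1})^*$ (compare \cite{La}).

Let $U_p$ and $U_q$ be the kernels of the evaluation maps from $U=H^0(E)$ to $\bigoplus E_{p_i}$ and to $\bigoplus E_{q_i}$. Then $U_q\subset H^0(E\otimes z)$ and $U_p\subset H^0(E\otimes z^{-1})$, which gives the bound on the multiplicity. The product of the forms $\omega_{p_i}$ is the pull-back of the volume form of $\bigoplus E_{p_i}$, and similarly for the $q_i$. So if one of the evaluation maps is not onto, both sides of the formula vanish.

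If both are onto, Riemann--Roch gives $H^0(E(\sum p_i))=H^0(E(\sum q_i))=U$. Hence $H^0(E\otimes z)=U_q$ and $H^0(E\otimes z^{-1})=U_p$. Up to constants independent of $E$, both sides are then the determinant of $\omega_v:U_p\times U_q\to\cc$, where the volume forms identify $\det U_p$ and $\det U_q$ with $\det U$. For the left side, we use here that the isomorphism $\det R\pi_*(\cE\otimes z)[1]\cong\cL$ is unique up to a constant. It can therefore be computed from the inclusions $E\subset E(\sum p_i)\supset E\otimes z$.
\end{proof}

\begin{cor}\label{lead}
Let $C$ be any curve and $\vartheta=\sum c_E\theta_E$, where all the $E$ have $h^0(E)=j$. Then $\vartheta\in F_j$, and $\vartheta\in F_{j+1}$ if and only if $\sum c_E\Pf_E=0$.
\end{cor}

\begin{proof}
Multiplicities can be tested at general points of $C_a-C_a$. An invariant polynomial has weight zero, so each of its monomials contains $e$ and $f$ equally often. Since the points of $C$ span $V^*$, the polynomial is determined by the values in Lemma \ref{cone}.
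\end{proof}

Now assume $(P_k)$ and take $m$ large. Let $\langle\cW_j\rangle$ be the span of the $\theta_E$ with $E\in\cW_j$. By Lemma \ref{exact}, it is spanned by those with $h^0(E)=j$, and only semistable bundles contribute. For $j\leq k+1$ the locus $\cW_j$ is reduced. So, by \eqref{beau}, the annihilator of $\langle\cW_j\rangle$ is $H^0(\cM_m,\cI_{\cW_j}\otimes\cL)$.

For $j\leq k$, Lemmas \ref{exact} and \ref{quot} give exact sequences on $\cM_m$
$$0\longrightarrow\cI_{\cW_j}\otimes\cL\longrightarrow\cI_{\cW_{j+1}}\otimes\cL\longrightarrow L\sigma^*\cG_{(2^j)}\longrightarrow0.$$
By Propositions \ref{coh} and \ref{zero}, the last term has $H^0=R_j^*$ and $H^1=0$. Starting from $\cI_{\cW_0}=0$, we get $H^1(\cI_{\cW_j}\otimes\cL)=0$ by induction. So the sequences are exact on global sections. Dualizing, we obtain isomorphisms
$$\langle\cW_j\rangle/\langle\cW_{j+1}\rangle\xrightarrow{\ \sim\ }R_j,\qquad\theta_E\longmapsto\Pf_E\qquad(j\leq k).$$
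By Corollary \ref{lead}, this means that $\langle\cW_j\rangle\cap F_{j+1}=\langle\cW_{j+1}\rangle$. Since $\langle\cW_0\rangle=F_0$, induction gives $\langle\cW_j\rangle=F_j$ for $j\leq k+1$. Both parts of the theorem follow. \qed

\section{Proof of theorem 1.2}

\subsection{General curves}

On a general curve, the Petri map of every semistable rank $2$ bundle with determinant $K$ is injective \cite{Te}. So it suffices to show that no component of $\cW_j$, $j\leq k+1$, consists of unstable bundles.

Let $E\in\cW_j$ have a line subbundle $\xi$ of degree $g-1+n$, with $n\geq1$ and $h^1(\xi)=b$. Then $j\leq n+2b$. By the Brill--Noether theorem, such bundles have codimension at least
$$g-1+2n+b(b+n)\ \geq\ g-1+2j+b(b-3)\ \geq\ g+2j-3.$$
This exceeds $\binom{j+1}2$ when $g\geq\binom{j-1}2+3$, which proves (1).

\subsection{Differentiating a Petri relation}

Let $D$ be an effective divisor with $H^1(E(D))=0$. Put $U=H^0(E(D))$, and let
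$$M_D:\sym^2U\longrightarrow H^0((\sym^2E)(2D))$$
be the multiplication map. For $x\notin D$, a covector $\alpha\in E_x^*$ determines a polar part $\alpha^\sharp\in E(x)/E$ by the rule $\mathrm{res}_x(\alpha^\sharp\wedge s)=\alpha(s)$. Let $S_\alpha\in H^0(E(D+x))$ have this polar part; it is unique modulo $U$. For $B\in\sym^2U$, let $B_\alpha\in U$ be the contraction of $B$ with $\alpha$.

\begin{lem}\label{hess}
Let $E$ be a smooth point of a substack $Y\subset\cM$ of codimension $c$. Suppose that $M_D$ has constant rank on $Y$ near $E$, and let $B\in\ker M_D$. Then, as $x$ and $\alpha$ vary, the rational sections $S_\alpha B_\alpha$ of $\sym^2E$ span a space of dimension at most $c+\dim\sym^2U$.
\end{lem}

\begin{proof}
The map $\phi_\alpha:s\mapsto\alpha(s)\alpha^\sharp$ is the polar part of a traceless endomorphism. Given $c+1$ covectors $\alpha_i$, some nontrivial combination $\phi=\sum c_i\phi_{\alpha_i}$ has its class in $H^1(\mathcal End_0E)$ tangent to $Y$. The corresponding first order deformation of $E$ consists of the $s+\delta s'$ with $s$ and $s'-\phi(s)$ regular. A section $s\in U$ lifts to $s+\delta\sum c_i\alpha_i(s)S_{\alpha_i}$. Since the rank of $M_D$ is constant, $B$ lifts to the kernel of the deformed map. This says that $\sum c_iS_{\alpha_i}B_{\alpha_i}$ lies in the image of $M_D$.
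\end{proof}

Suppose that (2), or the implication (a)$\Rightarrow$(b) in (3), fails for some $k$. We then have an index $j\leq k+1$ and a sequence of curves $C_n$, each with a component $Y_n$ of $\cW_j$ on which the Petri map is nowhere injective. The codimension of $Y_n$ is at most $\binom{j+1}2$. From now on, {\em bounded} means bounded independently of $n$.

As in \cite{DS}, we pass to an ultraproduct along a non-principal ultrafilter. Let $\Bbbk$ be the ultrapower of $\cc$, which is algebraically closed, and let $\ff$ be the ultraproduct of the fields $\cc(C_n)$. The {\em rank} of a rational function $T(x,z)$ is the dimension of the span of the $T(x,\cdot)$, for $x$ general. Sequences of functions of bounded rank on $C_n\times C_n$ represent the elements of $\ff\otimes_\Bbbk\ff$. We usually omit the index $n$.

Let $D$ have bounded degree, let $E\in Y$ be general with $H^1(E(D))=0$, and let $0\neq B\in\ker M_D$. Choose a rational frame $\alpha,\beta$ of $E^*$, and choose $S_{\alpha(x)}$ to depend rationally on $x$. Put
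$$S(x,z)=\beta(S_{\alpha(x)})(z),\qquad B(x,z)=\beta(B_{\alpha(x)})(z).$$
Define $S^\circ$ and $B^\circ$ in the same way, with $\alpha$ in place of $\beta$. For a suitable frame, $B(x,z)$ and $B^\circ(x,z)$ are nonzero. By Lemma \ref{hess},
\begin{equation}\label{finite}
B,\ B^\circ,\ SB,\ S^\circ B^\circ\ \in\ \ff\otimes_\Bbbk\ff.
\end{equation}
The function $S$ has a simple pole along the diagonal. Its other poles are fibres of the two projections.

\subsection{Curves of large gonality}

To prove (2), assume that the gonality of $C_n$ tends to infinity. Take $D$ of degree at most $j$ with $H^1(E(D))=0$, and take $B\neq0$ in the kernel of the Petri map. Choose a finitely generated field $\Bbbk\subset L\subset\ff$ such that the four tensors \eqref{finite} lie in $L\otimes L$, and let $X$ be a smooth projective model of $L$. Sequences of general points of the $C_n$ give $\Bbbk$-points of $X$, which avoid any prescribed proper closed subset.

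We regard $S$ and $S^\circ$ as rational functions on $X\times X$. If $S$ were regular at the generic point of the diagonal of $X$, the same would hold on $C\times C$. So $S$ has a polar prime divisor $\Pi$ containing the diagonal. In particular $\Pi$ dominates both factors.

\medskip\noindent
{\em Step 1.} By Lemma \ref{hess}, there are boundedly many general points $x_1,\dots,x_t$ such that, for $x_0$ general, we have a relation $\sum_{i=0}^tc_iS_{\alpha(x_i)}B_{\alpha(x_i)}=0$ with $c_0=1$. This relation is an element of $\ker M_{D'}$, where $D'=D+\sum x_i$. The corresponding scalar function is
$$B'(y,z)=\sum_{i=0}^tc_i\big(B^\circ(x_i,y)S(x_i,z)+S^\circ(x_i,y)B(x_i,z)\big)\ \in\ L\otimes L.$$
Since $E$ and the $x_i$ are general, Lemma \ref{hess} applies to $D'$. So $SB'$ has finite rank, and therefore lies in $L\otimes L$. It is then regular at the generic point of $\Pi$, so $B'$ vanishes on $\Pi$.

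Let $y$ be a geometric generic point of $X$, and let $Z$ be a component of $\Pi_y=\{z\mid(y,z)\in\Pi\}$. We have $B^\circ(x_0,y)\neq0$. The vanishing of $B'$ thus puts $S(x_0,\cdot)|_Z$ in the span of the $S(x_i,\cdot)|_Z$, $i\geq1$, and of all the $B(x,\cdot)|_Z$. This span is finite-dimensional and independent of $x_0$. Hence $S|_{X\times Z}$ has finite rank. By specialization, there is an $r$ such that $S|_{X\times Z}$ has rank at most $r$ for all components $Z$ of $\Pi_y$, where $y\in X(\Bbbk)$ is general.

\medskip\noindent
{\em Step 2.} For general $z\in X$, the divisor $\Pi^z=\{x\mid(x,z)\in\Pi\}$ is part of the polar divisor of $S(\cdot,z)$. As $z$ moves in $Z$, these functions stay in a finite-dimensional space, so $\Pi^z$ is constant. Thus the map $z\mapsto\Pi^z$ contracts the divisors $Z$, which sweep out $X$. It is not constant, since $z\in\Pi^z$. Its Stein factorization is therefore a rational map from $X$ to a curve $X_0$ whose general fibres are divisors $Z$.

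Let $w\in\Bbbk(X_0)\subset\ff$ have degree $d>0$ on $X_0$. The degree of $w$ on $C_n$ is at least the gonality, so it exceeds $rd$. A general fibre of $w$ on $C$ then contains $r+1$ distinct points $z_0,\dots,z_r$ which map to the same $Z$. By Step 1, the functions $S(\cdot,z_i)$ are linearly dependent. But on $C$ the function $S(\cdot,z_i)$ is the only one among them with a pole at $z_i$. This contradiction proves (2).

\subsection{Curves of bounded gonality}

We turn to (3). The implication (b)$\Rightarrow$(c) is Theorem \ref{main}.

\medskip\noindent
{\em Proof of} (a)$\Rightarrow$(b). Here the genus of $C_n$ tends to infinity. By (2), we may assume that the gonality is a constant $\gamma\geq k$. Let $w:C\to\pp^1$ have degree $\gamma$, and put $A=w^*\cO(1)$.

The field $\Bbbk(w)$ is algebraically closed in $\ff$. Indeed, a finite extension inside $\ff$ gives factorizations $C_n\to C_n'\to\pp^1$ with $C'_n$ of bounded genus. Then $C'_n\neq C_n$, so $C'_n$ is rational by hypothesis. The minimality of $\gamma$ shows that $C'_n\to\pp^1$ has degree one. Consequently $\ff\otimes_{\Bbbk(w)}\ff$ is a domain.

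By duality, for general $E\in Y$ we have
\begin{equation}\label{split}
w_*E=\bigoplus_{i=1}^\gamma\big(\cO(a_i-1)\oplus\cO(-a_i-1)\big),\qquad a_i\geq0,\quad\sum a_i=j.
\end{equation}
We claim that
\begin{equation}\label{inj}
H^0(\pp^1,\sym^2w_*E)\longrightarrow H^0(C,\sym^2E)
\end{equation}
is injective. Take $D=(j+1)w^*(\infty)$, so that $w_*E(D)$ is globally generated. A nonzero element of the kernel lifts to some $B\in\ker M_D$. For a suitable frame, $B(x,z)$ is then nonzero in $\ff\otimes_{\Bbbk(w)}\ff$.

The function $\tilde S=(w(x)-w(z))S$ has bounded rank, because $(w(x)-w)S_{\alpha(x)}$ lies in $H^0(E(D+w^*\infty))$. It is nonzero on the diagonal, hence nonzero in $\ff\otimes_{\Bbbk(w)}\ff$. But $\tilde SB=(w(x)-w(z))\cdot SB$ vanishes in this domain, by \eqref{finite}. This proves the claim.

The splitting type \eqref{split} is constant on $Y$ near $E$. So the products $H^0(E\otimes A^l)\cdot H^0(E\otimes A^{-l})$, $l\in\mathbb Z$, are conormal to $Y$. They span the image of \eqref{inj}. Suppose that the nonzero $a_i$ are $a_1,\dots,a_t$, and put $s=j-t$. Then
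\begin{align*}
\binom{j+1}2\geq\mathrm{codim}\,Y\geq h^0(\sym^2w_*E)&\geq\sum_{i\leq l\leq t}(a_i+a_l-1)+2(\gamma-t)s\\
&=\binom{j+1}2-\binom s2+2(\gamma-t)s.
\end{align*}
Since $j\leq\gamma+1$, we have $\gamma-t\geq s-1$, and this forces $s\leq1$. The nonnegative part of $w_*E$ is thus $\cO^t$ or $\cO(1)\oplus\cO^{t-1}$. In both cases $\sym^2H^0(E)\to H^0(\sym^2w_*E)$ is injective. By \eqref{inj} the Petri map is injective, a contradiction.

\medskip\noindent
{\em Proof of} (c)$\Rightarrow$(a). Suppose that the gonality is $\gamma<k$, and put $j=\gamma+1$. We have just shown that $(P_\gamma)$ holds for $g$ large. By Theorem \ref{main}(2) and Corollary \ref{lead}, $F_j/F_{j+1}$ is isomorphic to the span of the $\Pf_E$ with $h^0(E)=j$. We show that this span is not $R_j$.

Identify $(\cc^2)^*$ with $H^0(A)$. Multiplication $\mathfrak s^*\otimes V\to H^0(KA^2)$ induces
$$\Phi:\sym^j(\mathfrak s^*\otimes V)\longrightarrow\sym^jH^0(KA^2).$$
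If $h^0(E)=j$, then $w_*E$ has the form \eqref{split} with some $a_i\geq2$. So $H^0(A)\otimes H^0(E)\to H^0(E\otimes A)$ has a kernel. Now $\Phi(\Pf_E)$ is the Pfaffian of the wedge product on $H^0(A)\otimes H^0(E)$, hence it is zero.

Let $V'\subset V$ be spanned by forms vanishing to the orders $0,3,6,\dots$ at a general point, so that $\dim V'\geq g/3$. Then $\mathfrak s^*\otimes V'$ injects into $H^0(KA^2)$. Thus $\Phi$ is injective on $\sym^j(\mathfrak s^*\otimes V')^{SL_2}$. This space has dimension at least $\binom{\dim V'}j$, since $\mathfrak s^{\otimes j}$ has a nonzero invariant. On the other hand, the $p^2$ span a space of dimension at most $3g-3$, so $R_j$ is defined by $O(g^{j-1})$ linear conditions on invariants. For $g$ large, $\Phi$ is therefore nonzero on $R_j$. \qed

\section{The dimension of $F_k/F_{k+1}$}

\subsection{Proof of theorem 1.3}

For $m$ large, put $\chi_\mu=\sum_{i\leq0}(-1)^i\dim\mathbf h^i(\cG_\mu)$. By section 4, $\chi_{(2^k)}=\dim F_k/F_{k+1}$. Extend $\chi_\mu$ and $\chi(\cM,\Sch_\mu\cH)$ linearly to the representation ring of $GL(\cU)$. Both vanish for $|\mu|<0$. By Lemma \ref{bott} and \eqref{excess}, the second functional is the first composed with multiplication by $\sum(-1)^l\Lambda^l(\Lambda^2\cU)$. The inverse of this series is $\sum\sym^l(\Lambda^2\cU)$.

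Transposing partitions turns $\sym^l\Lambda^2$ into $\sym^l\sym^2$. So $\chi_{(2^k)}$ is the coefficient of the Schur function $s_{(k,k)}(t_1,t_2)$ in
$$\frac{\chi(\cM,\Lambda_{t_1}\cH\otimes\Lambda_{t_2}\cH)}{(1-t_1^2)(1-t_1t_2)(1-t_2^2)},\qquad\text{where }\Lambda_t=\sum t^n\Lambda^n.$$
This is the coefficient of $(t_1t_2)^k$ after multiplication by $1-t_2/t_1$.

It remains to compute the numerator. For a virtual character $\varphi(u)$ of $SL_2$, let $\cH_\varphi$ be the class of $-R\pi_*(\varphi(\cE\otimes K^{-1/2})\otimes K^{1/2})$. This is the negative of the index bundle of \cite{TW}. Write a dot for $u\,d/du$. At level zero, the index formula for even classes (\cite{TW}, section 2) reads
$$\chi(\cM,\exp\cH_\varphi)=\left(\frac{4+\ddot\varphi(u)}{4-(u+u^{-1})^2}\right)^{g-1}.$$
Here $\varphi$ depends on formal parameters, and $u$ is the solution of $u^4\exp\dot\varphi(u)=1$ which deforms $\sqrt{-1}$.

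By Riemann--Roch, the Adams operations satisfy $\psi^l\cH=\frac1l\cH_{u^l+u^{-l}}$ rationally. Hence $\Lambda_{t_1}\cH\otimes\Lambda_{t_2}\cH=\exp\cH_\varphi$, where
$$u^4\exp\dot\varphi=\frac{n(u)}{n(u^{-1})},\qquad n(u)=u^2(1+t_1u)(1+t_2u).$$
With $y=u+u^{-1}$ we have $n(u)-n(u^{-1})=(u-u^{-1})N(y)$. At the root of $N$,
$$n(u)=-\big(1+e_1y+e_2(y^2-1)\big),\qquad4+\ddot\varphi=(y^2-4)N'(y)/n(u).$$
This gives the stated formula. \qed

\subsection{Examples}

View $X\in\mathfrak s\otimes V^*$ as a $3\times g$ matrix. By the invariant theory of $SO_3$,
\begin{equation}\label{so3}
\sym^k(\mathfrak s^*\otimes V)^{SL_2}=\bigoplus\Sch_{(\lambda_1,\lambda_2,\lambda_3)}V,
\end{equation}
summed over the partitions of $k$ with $\lambda_1\equiv\lambda_2\equiv\lambda_3\pmod2$. The order of vanishing of an invariant along the matrices of rank $2$ is the least $\lambda_3$ which occurs in it. By invariance, this is also its least degree in the $h$-coordinates.

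\subsubsection{Orders up to $4$}

For $k\leq3$ the conditions defining $R_k$ hold automatically. So $R_0=\cc$, $R_1=0$, $R_2=\sym^2V$ and $R_3=\Lambda^3V$.

An invariant of degree $4$ is a quadratic form $T\in\sym^2\sym^2V$ in the Gram matrix of $X$. It lies in $R_4$ exactly when $T(pv,pv)=0$ for all $p\in C$ and $v\in V^*$. Restriction to $X=e\otimes v+f\otimes v'$ gives a multiple of $T(vv',vv')$, and this defines an automorphism of $\sym^2\sym^2V$. It maps $R_4$ onto $\sym^2I(2)$.

\subsubsection{Order $5$}

Assume $(P_5)$. In \eqref{so3} we have $\lambda_3=0$ for $k=4$ and $\lambda_3=1$ for $k=5$. Recall that $\Gamma_{11}\subset F_4$ \cite{PP}. Lemma \ref{cone} now shows that $F_5=\Gamma_{11}$, and that $F_6$ is the space $\Gamma_{11}^{(2)}$ of functions singular along $C_2-C_2$. Theorem \ref{dims} gives
$$\dim\Gamma_{11}/\Gamma_{11}^{(2)}=\frac{(g-1)(g-4)(g-5)(g^2-10g+26)}{20}.$$
This holds, for instance, on a general curve of genus at least $13$.

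\section{Concluding remarks}

\noindent
{\bf 1.} Let $\Gamma_{dd}^{(2)}$ be the space of functions singular along $C_{d+1}-C_{d+1}$. In \cite{PP}, the equality $\langle W_{g-1}^{d+1}\rangle=\Gamma_{dd}^{(2)}$ is proposed as a generalization of \eqref{pp1}. It cannot hold in this form for $d\geq3$ on a general curve of large genus. Indeed, $\Sch_{(2d-3,3,3)}V$ meets $R_{2d+3}$ nontrivially, by the dimension count of section 5.4. Theorem \ref{main} and Lemma \ref{cone} then give a function in $\Gamma_{dd}^{(2)}$ which is not in $F_{2d+4}$, whereas $\langle W^{d+1}_{g-1}\rangle\subset F_{2d+4}$. The natural statement is $\langle W^{d+1}_{g-1}\rangle=F_{2d+4}$. We have proved its analogue for rank $2$ bundles, but we have not shown that split bundles suffice when $d\geq1$.

\bigskip\noindent
{\bf 2.} By Lemma \ref{cone}, the restriction of $F_{2d}$ to $C_d\times C_d$ corresponds to the restriction of $R_{2d}$ to $(\cc e\oplus\cc f)\otimes V^*$. Under $(P_{2d})$, the surjectivity of the map $\phi_d^*$ of \cite{PP}, section 8, would therefore follow from a statement about the canonical ideal alone. We have not proved that statement for $d\geq3$.

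\bigskip\noindent
{\bf 3.} The hypothesis on coverings in Theorem \ref{when}(3) is needed for (a)$\Rightarrow$(b). Let $C$ be a double cover, of large genus, of a general curve of genus $n$. Then $C$ has gonality at least $n+2$, and it carries a line bundle of degree $2(n+k)$ with at least $k+1$ sections. The bundles containing this line bundle lie in $\cW_{k+1}$ and have codimension at most $4(n+k)+1$. So $\gamma(k)$ grows at least quadratically in $k$. We do not know whether the conclusion of Theorem \ref{main}(1) holds for all curves under a linear bound on the gonality.

\end{document}
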